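# Asymptotically optimal bounds on the chiral pion-pion parameters from crossing symmetry and unitarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sum rules at the symmetry point of the Mandelstam plane constrain four parameters of the two-loop pion-pion amplitude. Wanders evaluated them by assuming chiral absorptive parts below an energy $\Lambda$ and a model above it. We remove both inputs. Analyticity, crossing and unitarity force four positive combinations of the sum rules to exceed their one-loop low-energy components, for $\Lambda$ up to a multiple of $M_\pi\ln\ln(F_\pi/M_\pi)$. Explicit amplitudes show that this order cannot be improved. The resulting lower bounds on the parameters diverge in the chiral limit and are optimal up to an additive constant. For instance, the smallest allowed $\bar l_2$ is $2\ln\ln\ln(F_\pi/M_\pi)+O(1)$. The results are asymptotic and give no new values at the physical pion mass.

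## I. Introduction

Four of the six parameters $b_i$ of the two-loop chiral pion-pion amplitude [1,2] obey dispersive sum rules. Wanders [3] wrote these at the symmetry point and split each integral at an energy $\Lambda$. He assumed chiral absorptive parts below $\Lambda$ and used a model above it. Later determinations [4] are more reliable, but they also need experimental and high-energy input. We determine what remains of the constraints near the chiral limit when no such input is used. There are two results.

(1) The constraints survive as exact inequalities, with $\Lambda$ growing without bound as $\lambda=M_\pi/F_\pi\to0$. The only requirement is that the quadratic Taylor coefficients at the symmetry point be small compared with the constant and linear ones.

(2) The inequalities are saturated, up to an additive constant in the parameters, by amplitudes with Mandelstam analyticity which obey the unitarity inequality in all partial waves at all energies.

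Earlier model-independent constraints are of two kinds. Positivity applied to the truncated chiral series gives constant lower bounds [5–7], such as $\bar l_1+2\bar l_2>1559/280$ and $\bar l_2>719/420$ [6]. Their "improved" versions subtract a low-energy integral and so rely on the same assumption as [3]. Dual bootstrap methods [8] use nonlinear unitarity rigorously, but their standard form controls real parts only for $s\le12M_\pi^2$; see the discussion in [9]. For massless pions there is also numerical and heuristic evidence for bounds containing the full chiral logarithm [10]. To our knowledge, no divergent bound has been derived for massive pions from the axioms alone, and its optimal rate was unknown.

We set $M_\pi=1$, $\bar s=s-4/3$ (likewise for other variables) and $\rho(s)=\sqrt{1-4/s}$. The isospin amplitudes derive from a function $A(s;t,u)=A(s;u,t)$:

$$T^1=A(t;u,s)-A(u;s,t),\quad T^2=A(t;u,s)+A(u;s,t),\quad T^0=3A(s;t,u)+T^2.\tag{1.1}$$

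With $z=1+2t/(s-4)$ we write $[F]_l=\frac12\int_{-1}^1FP_l\,dz$ and $t^I_l=[T^I]_l$. An amplitude is called *admissible* if it has the following properties.

(a) It is real analytic at the symmetry point. For complex $|t|<4$ it obeys twice-subtracted fixed-$t$ dispersion relations, whose absorptive parts $A^I(\sigma,t)$ are the sums of their partial wave series.

(b) $\operatorname{Im}t^I_l\ge\rho\,|t^I_l|^2$ for all $I$, $l$ and $s>4$.

Both hold in axiomatic field theory in the absence of bound states [11]. The letters $C$ and $c$ denote positive absolute constants which may change from line to line. We write $O^*(x)$ for a quantity bounded by $C\Lambda^Cx$.

Section II states the results, which are proved in Sections III and IV. Section V translates them into bounds on the $b_i$, and Section VI comments on their scope. Two Appendices supply the estimates used in Section IV.

## II. Four positive sum rules

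Expand the exact amplitude at the symmetry point:

$$A=c_0+c_1\bar s+c_2\bar s^2+c_3(t-u)^2+c_4\bar s^3+c_5\bar s(t-u)^2+\dots\tag{2.1}$$

The amplitudes $T^{00}=(T^0+2T^2)/3$ and $T^{+0}=(T^1+T^2)/2$ are even in $\nu=(s-u)/2$. To first order in $\bar t$, their $\nu^2$ coefficients are $2(c_2+3c_3)-3(c_4-3c_5)\bar t$ and $4c_3+4c_5\bar t$. By (a), each is the integral of the corresponding absorptive part with weight $(2/\pi)(\bar\sigma+\bar t/2)^{-3}$. Applying $1$ and $1+\frac{16}9\partial_t$ at $t=4/3$ gives

$$\begin{aligned}
D_1&\equiv c_2+3c_3=\frac1\pi\int_4^\infty\frac{d\sigma}{\bar\sigma^3}A^{00},\qquad
D_2\equiv c_3=\frac1{2\pi}\int_4^\infty\frac{d\sigma}{\bar\sigma^3}A^{+0},\\
D_3&\equiv D_1-\tfrac83(c_4-3c_5)=\frac1\pi\int_4^\infty\frac{d\sigma}{\bar\sigma^3}\Big[\frac{\sigma-4}{\bar\sigma}+\frac{16}9\partial_t\Big]A^{00},\\
D_4&\equiv D_2+\tfrac{16}9c_5=\frac1{2\pi}\int_4^\infty\frac{d\sigma}{\bar\sigma^3}\Big[\frac{\sigma-4}{\bar\sigma}+\frac{16}9\partial_t\Big]A^{+0}.
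\end{aligned}\tag{2.2}$$

Every term in the integrands is nonnegative.

Let $\hat T^I$ be the amplitudes built from $c_0+c_1\bar s$. Their only partial waves are

$$\hat t^0_0=5c_0+2c_1\bar s,\qquad \hat t^1_1=\tfrac13c_1(s-4),\qquad \hat t^2_0=2c_0-c_1\bar s.\tag{2.3}$$

They generate the one-loop absorptive parts $\hat A^I=(2l+1)\rho\,(\hat t^I_l)^2P_l(z)$. We define the low-energy component $L_j(\Lambda)$ as the $j$-th integral in (2.2), restricted to $\sigma<\Lambda^2$, with $\hat A$ in place of $A$ and the $\partial_t$ term omitted. It depends only on $c_0$, $c_1$ and $\Lambda$. Put

$$\epsilon=|c_0|+|c_1|,\qquad \epsilon_\Lambda=|c_1|+|c_0|/\Lambda^2,\qquad d=D_1+D_2,\qquad R=\epsilon/d.\tag{2.4}$$

By (b), $d>0$ unless the amplitude vanishes. Direct integration gives

$$L_{1,3}=\frac2\pi c_1^2\ln\Lambda^2+O(\epsilon^2),\qquad L_{2,4}=\frac1{3\pi}c_1^2\ln\Lambda^2+O(\epsilon^2).\tag{2.5}$$

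**Theorem 1.** *There is an absolute constant $R_0$ such that every admissible amplitude with $R\ge R_0$ satisfies*

$$D_j\ge L_j\big(\tfrac15\ln\ln R\big),\qquad j=1,\dots,4.\tag{2.6}$$

There is no truncation error in (2.6).

**Theorem 2.** *There are absolute constants $K$, $C$ and $\epsilon_0$ with the following property. Any real $c_0,c_1$ with $0<\epsilon<\epsilon_0$ are the first Taylor coefficients of an admissible amplitude, analytic and polynomially bounded for $s,t,u\notin[4,\infty)$, such that*

$$D_j\le L_j(\Lambda)+C\epsilon_\Lambda^2,\qquad \Lambda=K\ln\ln(1/\epsilon),\qquad j=1,\dots,4.\tag{2.7}$$

Multiplying $\Lambda$ by a fixed factor changes $L_j$ by $O(\epsilon_\Lambda^2)$. The two theorems therefore solve the extremal problem. Among admissible amplitudes with given small $c_0,c_1$ and $R\ge\epsilon^{-1/3}$,

$$\inf D_j=L_j(\Lambda_0)+O(\epsilon_{\Lambda_0}^2),\qquad \Lambda_0=\ln\ln(1/\epsilon).\tag{2.8}$$

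## III. Lower bounds from unitarity

In this Section $\Lambda=\frac15\ln\ln R$ is large. We first show that $\Delta=T-\hat T$ is small near the forward direction. We then carry this information to all angles.

The three integrals $\int A^I(\sigma,4/3)\,\bar\sigma^{-3}d\sigma$ are at most $4\pi d$. In isospin vector notation, with $C_{su}$ the crossing matrix,

$$\Delta(s,\tfrac43)=\frac{\bar s^2}\pi\int_4^\infty\frac{d\sigma}{\bar\sigma^2}\Big[\frac1{\bar\sigma-\bar s}+\frac{C_{su}}{\bar\sigma+\bar s}\Big]A(\sigma,\tfrac43).\tag{3.1}$$

Since $\bar\sigma\ge8/3$, this is $O(d)$ for $|\bar s|\le7/3$. For complex $|t|\le1$ we subtract at $\bar s=0$ and $\bar u=0$:

$$\Delta(s,t)=-\frac{\bar s\,\Delta|_{\bar u=0}+\bar u\,\Delta|_{\bar s=0}}{\bar t}-\frac{\bar s\bar u}\pi\int_4^\infty\frac{d\sigma}{\bar\sigma(\bar\sigma+\bar t)}\Big[\frac1{\sigma-s}+\frac{C_{su}}{\sigma-u}\Big]A(\sigma,t).\tag{3.2}$$

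Here $1/3\le|\bar t|\le7/3$. Crossing expresses the two subtraction terms through (3.1), so they are $O(d)$. Positivity gives $|A^I(\sigma,t)|\le A^I(\sigma,4/3)$ for $|t|\le4/3$. Cauchy's inequality then gives $|\partial_tA^I|\le3A^I(\sigma,4/3)$ for $|t|\le1$.

Let $\vartheta(\sigma)$ equal 1 up to $\Lambda^2+1$ and fall linearly to 0 at $\Lambda^2+2$. Fix $I$ and one of the weights $k=\bar\sigma^{-3}$, $k=(\sigma-4)\bar\sigma^{-4}$. Define

$$\varphi(s)=k\vartheta\rho\,\hat T^I(s,\tfrac43),\qquad F(\theta)=\int_4^{\Lambda^2+2}ds\,\varphi(s)\,\Delta^I\big(s+i0,\,-(s-4)\sin^2\tfrac\theta2\big).\tag{3.3}$$

Extended by zero, $\varphi$ is Hölder continuous with exponent $1/2$ and norm $O^*(\epsilon)$.

For $|\theta|\le1/\Lambda$ we have $|t|\le1$ in (3.3). Insert (3.2) and integrate over $s$ first. The Cauchy integral of a compactly supported Hölder function is bounded, so the remaining $\sigma$ integrand is $O^*(\epsilon)\bar\sigma^{-3}\sum_{I'}A^{I'}(\sigma,4/3)$. Hence

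$$F(\theta)=O^*(\epsilon d)=O^*(\epsilon^2/R),\qquad|\theta|\le1/\Lambda.\tag{3.4}$$

We want a lower bound on $N=\int k\vartheta A^I(\sigma,4/3)\,d\sigma$ in terms of $\hat N=\int k\vartheta\hat A^I(\sigma,4/3)\,d\sigma$. We may assume $N\le\hat N=O^*(\epsilon^2)$. This assumption bounds the amplitude at complex angles, by the Schwarz inequality argument used in [12].

Indeed, for $s\le\Lambda^2+2$ the value $t=4/3$ corresponds to $z\ge\cosh(2.2/\Lambda)$. Also $(2l+1)P_l(\cosh x)\ge e^{lx}$ and $|P_l(\cos\theta)|\le e^{l|\operatorname{Im}\theta|}$. Thus (b) implies, for $|\operatorname{Im}\theta|\le1/\Lambda$,

$$|T^I|^2\le\sum_l|t_l^I|^2e^{2.2l/\Lambda}\,\sum_l(2l+1)^2e^{-0.2l/\Lambda}\le\frac{C\Lambda^3}{\rho}A^I(s,\tfrac43).\tag{3.5}$$

Since $\int\varphi^2/(k\vartheta\rho)\,ds=O^*(\epsilon^2)$, a second Schwarz inequality shows that $F$ is analytic with

$$F(\theta)=O^*(\epsilon\sqrt N+\epsilon^2)=O^*(\epsilon^2),\qquad|\operatorname{Im}\theta|\le1/\Lambda.\tag{3.6}$$

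We now interpolate between small and large angles, in the spirit of Cerulus and Martin [13]. The function $F(\theta)\exp\big(e^{-\pi\Lambda\theta/2}\ln R\big)$ is bounded and analytic in the half-strip $\operatorname{Re}\theta>0$, $|\operatorname{Im}\theta|<1/\Lambda$. The exponential factor has modulus 1 on the horizontal edges and at most $R$ on the vertical edge. By (3.4), (3.6) and the Phragmén–Lindelöf principle, the product is $O^*(\epsilon^2)$ throughout. As $e^{-\pi^2\Lambda/4}=(\ln R)^{-\pi^2/20}\ge(\ln R)^{-1/2}$, we obtain

$$F(\theta)=O^*(\epsilon^2)\,e^{-\sqrt{\ln R}},\qquad0\le\theta\le\pi/2.\tag{3.7}$$

Bose symmetry extends this to $\theta\le\pi$. Partial wave projection gives the same bound for $\int\varphi\,(t_l^I-\hat t_l^I)\,ds$.

Finally, keep only the lowest wave in $A^I$, and use (b) together with $|t_l|^2\ge\hat t_l^{\,2}+2\hat t_l\operatorname{Re}(t_l-\hat t_l)$. This linearization is the one underlying dual methods [8]. It yields

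$$N\ge\hat N+2\operatorname{Re}\int\varphi\,(t^I_l-\hat t^I_l)\,ds\ge\hat N-C\Lambda^C\epsilon^2e^{-\sqrt{\ln R}}.\tag{3.8}$$

Add these inequalities with the positive isospin coefficients of (2.2). By (2.3), both $\hat A^{00}$ and $\hat A^{+0}$ exceed $c\epsilon^2$ on $\Lambda^2<\sigma<\Lambda^2+1$. Therefore

$$D_j\ge L_j(\Lambda)+\epsilon^2\big(c\Lambda^{-6}-C\Lambda^Ce^{-\sqrt{\ln R}}\big).\tag{3.9}$$

The bracket is positive for large $R$, because $\sqrt{\ln R}=e^{5\Lambda/2}$. This proves Theorem 1.

## IV. Amplitudes saturating the bounds

Here and in the Appendices, $\Lambda=K\ln\ln(1/\epsilon)$ and $\epsilon$ is small. We switch off the linear amplitude at momentum transfers beyond $\Lambda^2$ with a factor which has almost no absorptive part. We then restore unitarity with positive absorptive terms, a strategy familiar from the constructions reviewed in [14].

Let $E_\tau(s)$ be the closed ellipse in $t$ with foci $0$ and $4-s$ and right extremity $\tau$. Put

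$$\cosh\delta_\tau=1+\frac{2\tau}{s-4},\qquad m=1+\min(|t|,|u|),\qquad\mu=1+\min(|s|,|t|,|u|).$$

For fixed $\tau$ we have $\mu\le m\le C\mu$ on $E_\tau(s)$. Let $\eta\in(0,1)$ be the small absolute constant chosen in Appendix B. That Appendix shows that, for fixed $\tau$ and $F$ analytic on $E_\tau(s)$,

$$|F|\le s\,m^{-1-\eta/4}\ \text{ on }E_\tau(s)\quad\Longrightarrow\quad|[F]_l|\le Ce^{-l\delta_\tau},\tag{4.1}$$

uniformly in $s>4$ and $l$.

*The cutoff.* Appendix A provides constants $K$ and $\alpha\in(0,1)$ and a totally symmetric, real analytic function $\chi$. It is analytic and bounded for $s,t,u\notin[49,\infty)$, and

$$|\chi-1|\le\epsilon^2\quad\text{if }\mu\le\alpha\Lambda^2,\tag{4.2}$$

$$|\chi(s\pm i0,t)|\le C\Lambda^3m^{-3/2},\quad|\chi(s+i0,t)-\chi(s-i0,t)|\le\epsilon^2m^{-3/2}\quad\text{on }E_{48}(s).\tag{4.3}$$

Moreover, the partial waves $\tilde t_l=[\hat T^I\chi]_l$ obey

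$$|\tilde t_l|\le C\epsilon_\Lambda\Big[\min\Big(\Lambda^2,\frac s{(l+1)^2}\Big)+\epsilon^2\Big]\quad\text{if }s\ge\alpha\Lambda^2/2.\tag{4.4}$$

*The S and P waves.* We use the standard crossing-symmetric form [1,15]

$$A_{SP}=\tfrac13[W^0(s)-W^2(s)]+\tfrac12[W^2(t)+W^2(u)]+\tfrac32[(s-u)W^1(t)+(s-t)W^1(u)],\tag{4.5}$$

where $W^I(x)=\pi^{-1}\int w^I(\sigma)\,d\sigma/(\sigma-x)$. Its only absorptive partial waves are $w^0$, $(\sigma-4)w^1$ and $w^2$. We set these equal to $\rho\,(\hat t^I_l)^2$ times a factor which is 1 up to $\Lambda^2$ and falls linearly to 0 at $2\Lambda^2$.

We then subtract from $w^1$ a triangular bump on $[\Lambda^2,2\Lambda^2]$ such that $\int w^1d\sigma=0$. Its height is $O(c_1^2\Lambda^2)$. The densities are Hölder continuous, so

$$W^{0,2}(x)=O^*(\epsilon^2)(1+|x|)^{-1},\qquad W^1(x)=O^*(\epsilon^2)(1+|x|)^{-2}.$$

The isospin amplitudes of $A_{SP}$ are therefore $O^*(\epsilon^2)\,s/m^2$ on $E_2(s)$.

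*The background.* Let

$$B=g(s)[f(t)+f(u)],\quad g(x)=\Big(1+\frac{\sqrt{4-x}}\Lambda\Big)^{-2-\eta},\quad f(x)=\frac{x^2}\pi\int_4^\infty\frac{\rho\,\sigma\,d\sigma}{(\sigma+\Lambda^2)^2(\sigma-x)}.\tag{4.6}$$

By Appendix B, its isospin amplitudes are $O^*(1)\,s\,m^{-1-\eta/4}$ on $E_2(s)$. Its absorptive partial waves $\beta_l$, for $I+l$ even, satisfy

$$\beta_l\ge c\rho\,\Lambda^{-5}e^{-l\delta_5}\qquad(s>4),\tag{4.7}$$

$$\beta_l\ge c\Lambda^{-1}\tau^{3/2}e^{-l\delta_\tau}\qquad(s\ge\alpha\Lambda^2/2,\ \ 5\le\tau\le\Lambda^2).\tag{4.8}$$

Our amplitude is

$$A=(p_0+p_1\bar s)\chi+A_{SP}+K'\epsilon_\Lambda^2\Lambda^2B,\tag{4.9}$$

where the absolute constant $K'\ge1$ is fixed below. It has the analyticity claimed in Theorem 2 and grows at most like $|s|\ln|s|$ at fixed $t$. Thus (a) holds.

Near the symmetry point, $\chi=1+O(\epsilon^2)$, $A_{SP}=O^*(\epsilon^2)$ and $B=O(\Lambda^{-2})$. The two linear equations which give $A$ the prescribed $c_0$ and $c_1$ therefore have a solution $p_i=c_i+O^*(\epsilon^2)$. The first and third terms of (4.9) contribute $O(\epsilon^3)$ and $O(\epsilon_\Lambda^2)$ to $D_j$. By (2.2), the second contributes $L_j(\Lambda)+O(\epsilon_\Lambda^2)$. This proves (2.7).

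It remains to check (b). From (4.1) and (4.3),

$$t_l=\tilde t_l+O^*(\epsilon^2)e^{-l\delta_2},\qquad\operatorname{Im}t_l=\operatorname{Im}t_l^{SP}+K'\epsilon_\Lambda^2\Lambda^2\beta_l+O(\epsilon^3)\rho\,e^{-l\delta_5}.\tag{4.10}$$

The factor $\rho$ may be inserted in the last term because $\chi$ has no discontinuity for $s<49$. Note that $2\delta_2\ge\delta_5$. By (4.7) and $\epsilon_\Lambda\ge\epsilon/\Lambda^2$, half of the background absorbs any error of size $O^*(\epsilon^3)\rho\,e^{-l\delta_5}$.

Suppose first that $s\le\alpha\Lambda^2/2$. Then (4.2) holds on the whole ellipse, so $t_l=\hat t_l+O^*(\epsilon^2)e^{-l\delta_2}$. Also $\hat t_l=O^*(\epsilon)e^{-l\delta_2}$ by (2.3). Hence

$$\rho|t_l|^2=\rho\,\hat t_l^{\,2}+O^*(\epsilon^3)\rho\,e^{-l\delta_5}.$$

The first term equals $\operatorname{Im}t_l^{SP}$, and (b) follows.

Suppose next that $s\ge\alpha\Lambda^2/2$. Now $\operatorname{Im}t_l^{SP}$ can be negative only for $l=1$, where it is at least $-C\epsilon_\Lambda^2\Lambda^4$. On the other hand, (4.8) with $\tau=\Lambda^2$ gives $\beta_1\ge c\Lambda^2$. Thus (b) holds for a large enough $K'$ provided that

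$$|\tilde t_l|^2\le C\epsilon_\Lambda^2\Lambda^2\beta_l.\tag{4.11}$$

If $(l+1)^2\le s/5$, take $\tau=\min(\Lambda^2,s/(l+1)^2)$. Then $l\delta_\tau\le3$, and (4.4) gives $|\tilde t_l|^2\le C\epsilon_\Lambda^2\tau^2\le C\epsilon_\Lambda^2\Lambda\tau^{3/2}$. With (4.8), this is (4.11).

If $(l+1)^2>s/5$, we have two bounds. Equation (4.4) gives $|\tilde t_l|\le C\epsilon_\Lambda$, while (4.1) and (4.3) give $|\tilde t_l|\le C\epsilon_\Lambda\Lambda^3e^{-l\delta_{48}}$. Multiply their powers $5/3$ and $1/3$. Since $\delta_{48}\ge3\delta_5$ at large $s$, we get $|\tilde t_l|^2\le C\epsilon_\Lambda^2\Lambda e^{-l\delta_5}$. Equation (4.8) with $\tau=5$ again yields (4.11). This proves Theorem 2.

## V. Bounding 4th- and 6th-order parameters

The two-loop amplitude is [2]

$$32\pi A^{(6)}=\lambda^2(s-1)+\lambda^4\big[b_1+b_2s+b_3s^2+b_4(t-u)^2+U_1\big]+\lambda^6\big[b_5s^3+b_6s(t-u)^2+U_2\big].\tag{5.1}$$

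The loop function $U_1$ contains no parameter, and $U_2$ is affine in $b_1,\dots,b_4$. Following the idea of [3], we define the $b_i$ of an exact amplitude by matching its Taylor coefficients $c_0,\dots,c_5$ to those of (5.1). For small $\lambda$ this fixes them uniquely.

We require only that the corrections to the leading term be small at the symmetry point:

$$|b_1|,\dots,|b_4|,\ \lambda^2|b_5|,\ \lambda^2|b_6|\ \le\ 1/\lambda.\tag{5.2}$$

Then $32\pi c_0=\lambda^2/3+O(\lambda^3)$, $32\pi c_1=\lambda^2+O(\lambda^3)$ and $R\ge c/\lambda$. Furthermore,

$$32\pi\lambda^{-4}(c_2,c_3,c_4,c_5)=\big(b_3+4\lambda^2b_5,\ b_4+\tfrac43\lambda^2b_6,\ \lambda^2b_5,\ \lambda^2b_6\big)+O(1).$$

Put $\ell=\ln\ln\ln(1/\lambda)$. For small $\lambda$, Theorem 1 and (2.5) give

$$\begin{aligned}
b_3+3b_4+4\lambda^2(b_5+b_6)&\ge\frac\ell{8\pi^2}-C,&\qquad b_4+\tfrac43\lambda^2b_6&\ge\frac\ell{48\pi^2}-C,\\
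b_3+3b_4+\lambda^2(\tfrac43b_5+12b_6)&\ge\frac\ell{8\pi^2}-C,& b_4+\tfrac{28}9\lambda^2b_6&\ge\frac\ell{48\pi^2}-C.
\end{aligned}\tag{5.3}$$

Now apply Theorem 2 with $32\pi(c_0,c_1)=(\lambda^2/3,\lambda^2)$. The resulting amplitude obeys (5.2) and turns all four inequalities into equalities up to $O(1)$.

At 4th order only $c_0,\dots,c_3$ are matched, and $48\pi^2(b_3+3b_4)=\bar l_1+2\bar l_2-3$, $96\pi^2b_4=\bar l_2-5/6$. The infima over admissible amplitudes with $|b_1|,\dots,|b_4|\le1/\lambda$ are therefore

$$\inf(\bar l_1+2\bar l_2)=6\ln\ln\ln\frac{F_\pi}{M_\pi}+O(1),\qquad\inf\bar l_2=2\ln\ln\ln\frac{F_\pi}{M_\pi}+O(1).\tag{5.4}$$

## VI. Discussion

1. The differences $D_j-L_j(\Lambda)$ play the role of the high-energy components of [3]. Theorem 1 shows that they are nonnegative at any fixed $\Lambda/M_\pi$ once the pion is light enough. For the amplitudes (4.9) with chiral $c_0$ and $c_1$, they become negative at a fixed multiple of $\ln\ln(1/\lambda)$. Using chiral absorptive parts up to an energy of order $F_\pi$ is thus dynamical input. It does not follow from (a), (b) and (5.2).

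2. In chiral perturbation theory with mass-independent couplings, $\bar l_2$ grows like $2\ln(1/\lambda)$. Equation (5.4) shows that (a) and (b) force a divergence, but not this logarithm. In the massive case they give no lower bound on the couplings renormalized at the scale $F_\pi$ which is uniform in $M_\pi$. We have not treated the massless problem of [10].

3. Chiral symmetry is not used in Theorems 1 and 2. For $c_1=0$, equation (2.8) becomes $\inf D_j=L_j(\infty)\,[1+O(\Lambda_0^{-4})]$. The one-loop $O(3)$ $\phi^4$ amplitude is therefore asymptotically extremal at weak coupling. This is the analogue of the behaviour seen numerically for a single scalar [16].

4. The results have three limitations. We have not computed $R_0$ or $C$, and (2.6) applies only far beyond the physical value of $R$, so it does not compete there with [4] or with numerical bootstrap bounds. The coefficients $c_0$ and $c_1$ remain inputs, like $b_1$ and $b_2$ in [3]. Finally, optimality refers to unitarity in the form (b), which is the usual bootstrap condition. The lower bounds remain true if exact elastic unitarity is imposed for $s<16$, but we have not shown that they remain optimal.

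## Appendix A: Construction of the cutoff

**Variables.** Let $Y=stu$ and $X=-(st+tu+us)$. The ratio $a=Y/X$ is, up to normalization, the slope variable of crossing-symmetric dispersion relations [17]. We take a real polynomial in $v=a/(a+\Lambda^2)$, which has no absorptive part. We then cancel its poles with a factor which is very close to 1 at large physical momentum transfers. Define

$$\kappa_x=1+\sqrt{49-x},\qquad\frac1h=\frac1{\kappa_s}+\frac1{\kappa_t}+\frac1{\kappa_u},\qquad\mathcal N=(\kappa_s\kappa_t\kappa_u)^2(1+\Lambda/h)^2,$$

$$\xi=-Y/\mathcal N,\qquad\xi'=-\Lambda^2X/\mathcal N,\qquad Z=\xi+\xi',\qquad v=\xi/Z.\tag{A1}$$

Then $\operatorname{Re}\kappa_x\ge1$, $\operatorname{Re}h>0$, and $|\kappa_x|^2$ is comparable with $1+|x|$.

We claim that $c\mu\le|h|^2\le C\mu$. The lower bound is immediate. If the upper bound failed, there would be a sequence along which the three numbers $\min|\kappa|/\kappa_x$ tend to limits $q_x$ with $\operatorname{Re}q_x\ge0$, $\max|q_x|=1$ and $\sum q_x=0$. All $q_x$ are then imaginary, at least two are nonzero, and $\min|\kappa|\to\infty$. The identity $\sum(\kappa_x-1)^2=143$ shows that the third is also nonzero and that $\sum q_x^{-2}=0$. This is impossible for imaginary numbers.

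Since $|Y|$ and $\mu|X|$ are at most $C|\kappa_s\kappa_t\kappa_u|^2$, it follows that on the whole cut domain

$$|\xi|\le\frac{C\mu}{\mu+\Lambda^2},\qquad|\xi'|\le C.\tag{A2}$$

**Polynomials.** Let $n=\lceil15\ln(1/\epsilon)\rceil$ and

$$\Theta(Z)=\sum_{j=n}^{100n}\binom{100n}jZ^j(1-Z)^{100n-j},\qquad S(v)=\sum_{j=0}^nr_j\binom njv^j(1-v)^{n-j}.$$

Here $0\le r_j\le1$, with $r_j=0$ for $j\le n/4$ and $r_j=1$ for $j\ge3n/4$. The other $r_j$ are chosen below. We set

$$\chi=\big[1-\Theta(Z)S(v)\big](1+\epsilon^3h)^{-4}.\tag{A3}$$

The product $\Theta S=(\Theta/Z^n)\sum_jr_j\binom nj\xi^j\xi'^{\,n-j}$ is a polynomial in $\xi$ and $\xi'$. Hence $\chi$ is analytic and bounded.

By (A2), $|\Theta S|\le(C|\xi|^{1/4})^n$ when $|\xi|\le1$. We choose $\alpha<10^{-4}$ so small that this is at most $e^{-n}$ for $\mu\le\alpha\Lambda^2$. In that region

$$|\chi-1|\le C\epsilon^3\Lambda.\tag{A4}$$

This proves (4.2), and also (4.3) for $\mu\le\alpha\Lambda^2$.

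**Large momentum transfer.** Let $t\in E_{48}(s)$ and $\mu>\alpha\Lambda^2$. On the ellipse, $|t|+\operatorname{Re}t$ and $|u|+\operatorname{Re}u$ are at most 96. Therefore $-t$ and $-u$ have phases $O(1/\Lambda)$, and $|t|+|u|=s+O(1)$. Put

$$x=\Lambda(|t|^{-1/2}+|u|^{-1/2}),\qquad y=\Lambda s^{-1/2},\qquad w=\Lambda^2(|t|^{-1}+|u|^{-1}-s^{-1}).$$

Up to factors $1+O(1/\Lambda)$ we have

$$y^2\le\frac{x^2}8,\qquad\frac{3x^2}8\le w\le x^2,\qquad Z=\frac{1+w}{(1+x\pm iy)^2},\qquad v=\frac1{1+w}.$$

To this accuracy, $8/33\le|Z|\le1$ and $\cos\arg Z\ge7/9$. Consequently

$$|1-Z|\le0.9,\qquad\operatorname{dist}(v,[0,1])\le C_1/\Lambda,\qquad|1-v|\le C\Lambda^2/m,\tag{A5}$$

where $C_1$ depends only on $\alpha$. The first inequality gives

$$|1-\Theta|\le\sum_{j<n}\binom{100n}j2^j\,0.9^{100n-j}\le40^n\,(0.95)^{100n}\le e^{-n}.\tag{A6}$$

**Choice of the $r_j$.** Set $K=16C_1$ and $q=\Lambda/C_1=16\ln\ln(1/\epsilon)$. Let $\phi$ be a fixed smooth probability density supported in $[3/8,5/8]$. Let $\gamma$ be the probability density proportional to $e^{-\cosh x}$. Define $\psi$ as the distribution function of the convolution of $\phi$ with $q\gamma(qx)$, and take $r_j=\psi(j/n)$ for $n/4<j<3n/4$.

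Both $\psi(1/4)$ and $1-\psi(3/4)$ are at most $Ce^{-\cosh(q/8)}\le10^{-n}$. This is the step which requires $\Lambda\propto\ln\ln(1/\epsilon)$. It shows that $S$ differs from the $n$-th Bernstein polynomial of $\psi$ by at most 1 on $|v|\le4$. The derivatives of the difference are then bounded on $|v|\le2$.

A contour shift gives $|\hat\gamma(\omega)|\le Ce^{-|\omega|}$ for the Fourier transform. The Bernstein polynomial of $e^{i\omega v}$ is $[1+v(e^{i\omega/n}-1)]^n$. Within distance $1/q$ of $[0,1]$, its $j$-th derivative is at most $|\omega|^je^{|\omega|/q}$. In this neighbourhood, therefore,

$$|S^{(j)}(v)|\le C+C\int|\hat\phi(\omega)|\,|\omega|^{j-1}d\omega\le C,\qquad j=1,2.\tag{A7}$$

Also $S(1)=1$ and $S'(1)=0$, so $|1-S|\le C|1-v|^2$.

The last factor in (A3) differs from 1 by at most $C\epsilon^3\sqrt m$. Its modulus is at most $C\epsilon^{-12}m^{-2}$. With (A5) and (A6), this gives for $\mu>\alpha\Lambda^2$

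$$|1-S(v)|\le C\Lambda^4m^{-2},\qquad|\chi-1+S(v)|\le C\epsilon^3\Lambda^4m^{-3/2}.\tag{A8}$$

As $v$ is rational in $s$ and $t$, it is the same on both sides of the cut. This completes the proof of (4.3).

**Proof of (4.4).** By symmetry it is enough to consider $-(s-4)/2\le t\le0$. There $|t|/2\le a\le4|t|/3$, $|\partial_ta|\le C$ and $|\partial_t^2a|\le C/s$.

If $\mu\le\alpha\Lambda^2$, then $0\le S\le(2v^{1/4})^n\le e^{-n}$. Together with (A4) and (A8), this shows that $\chi=1-S+O(\epsilon^2m^{-3/2})$ on the whole physical interval. The error contributes $O(\epsilon_\Lambda\epsilon^2)$ to $\tilde t_l$.

Let $F=\hat T^I(1-S)$ and $J=1+a/\Lambda^2\le Cs/\Lambda^2$. We have $|\hat T^I|\le C\epsilon_\Lambda s$ and $|\partial_t\hat T^I|\le C\epsilon_\Lambda$. Equation (A7) then gives

$$|\partial_t^jF|\le C\epsilon_\Lambda s\,\Lambda^{-2j}J^{-2-j},\qquad j=0,1,2.$$

Averaging over $t$ gives $|[F]_l|\le C\epsilon_\Lambda\Lambda^2$. The Legendre operator is $\partial_t\,tu\,\partial_t$, and $|\partial_t\,tu\,\partial_tF|\le C\epsilon_\Lambda s^2\Lambda^{-2}J^{-3}$. Averaging this gives $l(l+1)|[F]_l|\le C\epsilon_\Lambda s$. These two bounds prove (4.4).

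## Appendix B: Partial wave estimates

**Proof of (4.1).** If $l\delta_\tau\le1$, it suffices to integrate $|F|$ over the physical interval. Otherwise $\sqrt s\le C(l+1)$, and we use $[F]_l=(2\pi i)^{-1}\oint FQ_l\,dz$ on the ellipse $z=(\zeta+1/\zeta)/2$, $\zeta=e^{\delta_\tau+i\theta}$. The representation

$$Q_l=\zeta^{-l-1}\int_0^1\frac{x^l\,dx}{\sqrt{(1-x)(1-x\zeta^{-2})}}$$

gives $|Q_l|\le C|\zeta|^{-l-1}\big[(l+1)|1-\zeta^{-2}|\big]^{-1/2}$. On the contour, $|1-\zeta^{-2}|\le C\sqrt{m/s}$ and $m\ge1+\frac14(s-4)\sin^2\theta$. Thus

$$|[F]_l|\le\frac{Ce^{-l\delta_\tau}s^{3/4}}{\sqrt{l+1}}\int_0^{2\pi}\frac{d\theta}{m^{3/4}}\le\frac{Ce^{-l\delta_\tau}s^{1/4}}{\sqrt{l+1}}\le Ce^{-l\delta_\tau}.$$

**Size of $B$.** The function $f(x)/x$ is a once-subtracted Cauchy integral of $\rho\sigma^2/(\sigma+\Lambda^2)^2=1+O(\Lambda^2/\sigma)$. Hence $f(x)=-\pi^{-1}x\ln(1+|x|)+O^*(1+|x|)$, up to and including the cut.

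Let $(x,y,w)$ be a permutation of $(s,t,u)$, with $t\in E_2(s)$. For each of these variables, $x\ln(1+|x|)=x\ln s+O(s)$. Using $x+y=4-w$ we find $f(x)+f(y)=O^*(s)\ln(2+|w|)$. Since $g(w)=O^*(1)(1+|w|)^{-1-\eta/2}$ and $1+|w|\ge cm$, the bound stated after (4.6) follows.

**Partial waves of $g$.** For $p>0$,

$$(1+\sqrt x)^{-p}=\int_0^\infty\Phi_p(w)e^{-wx}dw,\qquad\Phi_p(w)=\frac{w^{-3/2}}{2\sqrt\pi\,\Gamma(p)}\int_0^\infty y^pe^{-y-y^2/4w}dy.\tag{B1}$$

We use this with $x=(4-t)/\Lambda^2$. A positive superposition of the $e^{-wx}$ has nonnegative Taylor coefficients in $1+z$, and hence nonnegative partial waves. Restricting the last integral to $y\le\min(1,\sqrt w)$ shows that

$$\Phi_{2+\eta}(w)\ge c\min(w^{1/2},w^{-3/2})\ge c\,r^2w^{1/2}e^{-rw},\qquad0<r\le1.$$

Take $r=(\tau-4)/\Lambda^2$ with $5\le\tau\le\Lambda^2$. It follows that $g(t)-c\tau^2\Lambda^{-1}(\tau-t)^{-3/2}$ has nonnegative partial waves. The Legendre generating function gives, with $\tau'=\tau+s-4$,

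$$\big[(\tau-t)^{-3/2}\big]_l=\frac{2e^{-l\delta_\tau}}{\sqrt{\tau\tau'}\,(\sqrt\tau+\sqrt{\tau'})}.$$

Therefore

$$g_l\equiv[g(t)]_l\ge\frac{c\,\tau^{3/2}e^{-l\delta_\tau}}{\Lambda(\tau+s)}.\tag{B2}$$

Let $G(t)=(1+\sqrt{4-t}/\Lambda)^{-2}$ and $G_l=[G(t)]_l$. Both $G$ and $g/G$ have nonnegative Taylor coefficients in $1+z$. Keeping only the constant term of $g/G$ gives

$$g_l\ge(1+\sqrt s/\Lambda)^{-\eta}\,G_l.\tag{B3}$$

**Absorptive parts of $B$.** With $f_l=[f(t)]_l$, equations (1.1) and (4.6) give

$$\beta_l=2\operatorname{Im}f(s)\,g_l+6\delta_{I0}\operatorname{Im}g(s)\,f_l,\qquad\operatorname{Im}f(s)=\frac{\rho s^3}{(s+\Lambda^2)^2}.\tag{B4}$$

We have $f_0\ge0$ because $f(t)\ge0$ for $t<4$. For $l\ge2$, $f_l\ge0$ by the Froissart–Gribov formula

$$f_l=\frac2{\pi(s-4)}\int_4^\infty\operatorname{Im}f(\sigma)\,Q_l(z_\sigma)\,d\sigma,\qquad z_\sigma=1+\frac{2\sigma}{s-4},$$

which also holds for $G_l$.

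The phase of $g(s+i0)$ is $(2+\eta)\arctan(\sqrt{s-4}/\Lambda)$. So $\operatorname{Im}g$ can be negative only for $s>3\Lambda^2$, and there

$$-\operatorname{Im}g(s)\le C\eta\,\frac{\Lambda^2}s\,(1+\sqrt s/\Lambda)^{-\eta}.\tag{B5}$$

We claim that in this range, for even $l$,

$$f_l\le C\,s^2\Lambda^{-2}\,G_l.\tag{B6}$$

For $l=0$, direct integration gives $f_0\le Cs\ln(s/\Lambda^2)$ and $G_0\ge c(\Lambda^2/s)\ln(s/\Lambda^2)$.

For $l\ge2$, note that $\operatorname{Im}G\ge0$ everywhere and $\operatorname{Im}f\le2\Lambda^2\operatorname{Im}G$ for $\sigma\le\Lambda^2$. Since $z^3Q_l(z)$ decreases, we also have

$$\int_{\Lambda^2}^\infty\operatorname{Im}f\;Q_l\,d\sigma\le Cs^2Q_l(z_{\Lambda^2}),\qquad\int_4^{\Lambda^2}\operatorname{Im}G\;Q_l\,d\sigma\ge c\Lambda^2Q_l(z_{\Lambda^2}).$$

This proves (B6).

By (B3), (B5) and (B6), the second term of (B4) is at least $-C\eta\operatorname{Im}f(s)\,g_l$, with $C$ independent of $\eta$. We fix $\eta$ so that $C\eta\le1$. Then $\beta_l\ge\operatorname{Im}f(s)\,g_l$, and (B2) gives (4.7) and (4.8).
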